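# Relaxation of pulled fronts: the contribution of the nonlinearity and the exact limits of universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The velocity of a pulled front is expected to relax in a way that does not depend on the nonlinearity. For $\partial_t\phi=\partial_x^2\phi+f(\phi)$ we determine when this is true and what happens otherwise. Write $f(\phi)=\phi\,[1-g(\ln 1/\phi)]$. If $\ell^2g(\ell)\to0$, we prove that every level of a pulled front emerging from a steep initial condition moves with velocity

$$v(t)=2-\frac3{2t}+\frac{3\sqrt\pi}{2t^{3/2}}-\frac98(5-6\ln2)\frac{\ln t}{t^2}-\frac2{t^2}\int_0^\infty \ell^3e^{-\ell^2/t}g(\ell)\,d\ell+\dots,$$

with an explicit error bound. The integral term is new, and it can dominate the $t^{-3/2}$ term. When $f(\phi)/\phi$ is nonincreasing, the $t^{-3/2}$ law of Ebert and van Saarloos holds *if and only if* $\ell^3g(\ell)\to0$. Its refinement by Berestycki, Brunet, Derrida and Graham holds, with remainder $O(t^{-2})$, *if and only if* $\int^\infty\ell^3g\,d\ell<\infty$. On the borderline $g\approx A/\ell^2$ we find a one-parameter family of new $t^{-3/2}$ laws. The proofs rest on an exact evolution equation for a local age of the front.

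## I. INTRODUCTION

### A. Outline of the problem

We study fronts that invade the unstable state $\phi=0$ of

$$\partial_t\phi=\partial_x^2\phi+f(\phi),\qquad f'(0)=1. \tag{1.1}$$

Ebert and van Saarloos [1] found by matched asymptotic expansions that a pulled front with steep initial data has velocity

$$v(t)=2-\frac3{2t}+\frac{3\sqrt\pi}{2t^{3/2}}+\dots \tag{1.2}$$

Their central claim is that these terms are universal. In particular they should not depend on the level that is tracked, on the initial condition, or on the nonlinearity.

The $1/t$ term corresponds to Bramson's logarithmic delay [2]. Nolen, Roquejoffre and Ryzhik [3] proved the integrated form of (1.2). A further term was predicted by Berestycki, Brunet and Derrida [4,5] and proved by Graham [6]. His result concerns $f=\phi-\phi^2$ and data in $[0,1]$ that agree with a step outside a bounded interval. It says that each level lies at $x_u(t)+\mathrm{const}+O(1/t)$, where

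$$x_u(t)=2t-\frac32\ln t-\frac{3\sqrt\pi}{\sqrt t}+\mu\frac{\ln t}t,\qquad \mu=\frac98(5-6\ln2). \tag{1.3}$$

The logarithmic delay has been extended to general pulled fronts [7–9]. The decay that the *initial condition* needs for (1.3) is analyzed in [5,10].

Much less is known about what the *nonlinearity* must satisfy. The works above take $f(\phi)-\phi$ to be of higher algebraic order in $\phi$. Bouin, Henderson and Ryzhik [11] and Bouin and Henderson [12] studied $f\approx\phi\,[1-A(\ln1/\phi)^{-p}]$, which arises from long-range competition. For $p\ge2$ they located the front up to $O(1)$, and found that Bramson's delay survives for $p>2$ and changes at $p=2$. To our knowledge no vanishing correction has been derived for such $f$, and the set of nonlinearities for which (1.2) or (1.3) holds has not been identified.

We address both questions. We work with the velocity itself, whose asymptotics does not follow from that of the position [4].

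### B. Setting and results

Throughout, $f\in C^1[0,1]$ is smooth on $(0,1]$ and positive on $(0,1)$, with $f(0)=f(1)=0$, $f'(0)=1$ and $f'(1)<0$. The initial condition is measurable, not almost everywhere zero, and steep:

$$0\le\phi(x,0)\le\min(1,Ce^{-\lambda_0x})\quad\text{for some }\lambda_0>1 .$$

For $0<h<1$, let $x_h(t)$ be the largest point where $\phi=h$, and let $v_h=\dot x_h$. Define

$$\ell=\ln(1/\phi),\qquad g(\ell)=1-f(\phi)/\phi .$$

We use two hypotheses.

**(H1)** $\ell^2g(\ell)\to A\in[0,\infty)$ as $\ell\to\infty$. We put $\nu=\sqrt{1/4+A}$ and $\beta=\nu+1/2$.

**(H2)** There is a decreasing front $\Phi^*(x-2t)$ from 1 to 0, and $\Phi^*(\xi)=\xi^{\beta+o(1)}e^{-\xi}$ as $\xi\to\infty$.

For smooth $f$, (H2) says that the front is pulled and is not at the transition to pushing. If $g\ge0$, (H2) follows from (H1); see Sec. II B.

We call a positive function $F$ on $[1,\infty)$ an *envelope of order $p$* if it is nonincreasing, tends to zero, and $r^pF(r)$ is nondecreasing. Every bounded function $e$ that tends to zero lies below an envelope of any order $p>0$, namely

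$$r^{-p}+\sup_y|e(y)|\min\{1,(y/r)^p\}. \tag{1.4}$$

Finally, let

$$v_u(t)=2-\frac3{2t}+\frac{3\sqrt\pi}{2t^{3/2}}-\mu\frac{\ln t}{t^2}.$$

**Theorem 1.** *Assume (H1) with $A=0$, and (H2). Let $\varepsilon$ be an envelope of order $5/4$ with $\ell^2|g(\ell)|\le\varepsilon(\ell)$. Then for every $h$*

$$v_h(t)=v_u(t)-\frac2{t^2}\int_0^\infty\ell^3e^{-\ell^2/t}g(\ell)\,d\ell+O\!\left(\frac{E(t)}{t^2}\right), \tag{1.5}$$

*where*

$$E(t)=J(\sqrt t)^2+\int_1^{\sqrt t}\varepsilon(r)\ln r\,dr,\qquad J(R)=1+\int_1^R\varepsilon(r)\,dr .$$

*In particular $E$ can be taken bounded if $g=O(\ell^{-p})$ for some $p>3$.*

**Theorem 2.** *Let $f(\phi)/\phi$ be nonincreasing. Do not assume (H1) or (H2). For each $h$, the three statements in any one row of Table I are equivalent.*

| Nonlinearity | $x_h-x_u-\mathrm{const}$ | $v_h-v_u$ |
|---|---|---|
| $\ell^3g(\ell)\to0$ | $o(t^{-1/2})$ | $o(t^{-3/2})$ |
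| $\int_0^R\ell^3g\,d\ell=o(\ln R)$ | $o(t^{-1}\ln t)$ | $o(t^{-2}\ln t)$ |
| $\int_0^\infty\ell^3g\,d\ell<\infty$ | $O(t^{-1})$ | $O(t^{-2})$ |

**Table I.** Necessary and sufficient conditions for universal relaxation. The last column includes the assertion that $x_h$ is $C^1$ for large $t$.

**Theorem 3.** *Let $g=A\ell^{-2}+B\ell^{-3}+o(\ell^{-3})$ with $A>0$, and assume (H2). Then for every $h$*

$$v_h(t)=2-\frac{1+\nu}t+\frac\pi4\,\frac{\Gamma(\nu+3/2)}{\Gamma(\nu+1)}\,\frac1{t^{3/2}}+o(t^{-3/2}). \tag{1.6}$$

The $1/t$ term of (1.6) agrees with the delay found in [12]. The next term is new, and it depends on $f$ only through $A$. Table II evaluates (1.5) for power laws.

| $g\sim B\ell^{-p}$ | $v_h-2+3/(2t)$ |
|---|---|
| $2<p<3$ | $-B\,\Gamma(2-p/2)\,t^{-p/2}+o(t^{-p/2})$ |
| $p=3$ | $(\frac32-B)\sqrt\pi\,t^{-3/2}+o(t^{-3/2})$ |
| $3<p<4$ | $\frac32\sqrt\pi\,t^{-3/2}-B\,\Gamma(2-p/2)\,t^{-p/2}+o(t^{-p/2})$ |
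| $p=4$ | $\frac32\sqrt\pi\,t^{-3/2}-(\mu+B+o(1))\,t^{-2}\ln t$ |
| $p>4$ | $\frac32\sqrt\pi\,t^{-3/2}-\mu\,t^{-2}\ln t+O(t^{-2})$ |

**Table II.** Relaxation beyond Bramson's term.

For example, $g=(1+\ell/\ell_0)^{-3}$ gives a concave $f$ with the usual $-3/(2t)$ term. Its $t^{-3/2}$ term vanishes at $\ell_0^3=3/2$, and has the opposite sign for larger $\ell_0$.

### C. Sketch of the method

We treat the slope $-\partial_x\phi$ as a function of $\phi$. This is the classical phase plane approach [13,14]. The quantity we compare is a time-dependent version of the shape defect function of An, Henderson and Ryzhik [8]. We also use the idea of [1,15] that the front interior follows the family of uniformly translating solutions.

The new step is to measure the excess steepness of each level by a *local age* $T(\ell,t)$, which obeys an exact equation. For $A=0$ the velocity is close to $2-3/(2T)$. In the leading edge, in a suitable coordinate $\rho\approx\ell$, the age approximately obeys

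$$T_t=T_{\rho\rho}+\Big(\frac4\rho-\frac\rho t\Big)T_\rho+1+\frac3{2\rho}-\frac2{\rho^3}\int^\rho y^4g\,dy .$$

Thus $T$ is the reading of a clock carried along a five-dimensional Brownian bridge. The term $3/(2\rho)$ gives $T=t+\sqrt{\pi t}$, which is (1.2). The last term gives the integral in (1.5). The initial condition only adds a bounded amount to $T$. The proof makes this precise with the maximum principle.

### D. Organization of the paper

Section II derives the equation for the age, and Sec. III gives rough bounds for steep initial conditions. Section IV shows that an approximate age determines the velocity. Section V proves Theorems 1 and 3, and Sec. VI proves Theorem 2. Three calculations are deferred to the appendices.

We write $a\lesssim b$ for $a\le Cb$. Constants may depend on $f$, the initial condition, $h$ and the envelope.

## II. THE FRONT IN PHASE SPACE

Hypotheses (H1) and (H2) are in force in Secs. II–V. We set $N=2\beta+1$ and $d=N+2\ge5$. A prime on a function of $\ell$ means $\partial_\ell$.

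### A. Comparison of slopes

If $-\phi_x=P(\phi,t)>0$, the level $\phi$ moves with velocity $v[P]=P_\phi+f/P$. For an arbitrary trial function $P$, differentiation of (1.1) shows that $\zeta=-\phi_x-P(\phi,t)$ obeys

$$\zeta_t-\zeta_{xx}-\big[f'(\phi)+P_{\phi\phi}(P-\phi_x)\big]\zeta=-\mathcal R[P], \tag{2.1}$$

where

$$\mathcal R[P]=P_t-P^2P_{\phi\phi}-f'P+fP_\phi .$$

Where $P>0$ we have $\mathcal R[P]=P_t-P^2\partial_\phi v[P]$.

By the maximum principle, if $\mathcal R[P]\ge0$, the inequality $-\phi_x\le P$ extends from the parabolic boundary of a bounded space-time region to its interior. The same holds with both inequalities reversed. Monotonicity of $\phi$ is not needed.

### B. The asymptotic front and its shape mode

Let $P_*=\phi\,\lambda_*(\ell)$ be the slope of $\Phi^*$. The equation $v[P_*]=2$ reads

$$\lambda_*\lambda_*'=(1-\lambda_*)^2-g. \tag{2.2}$$

The function $\psi=e^\xi\Phi^*$ solves $\psi_{\xi\xi}=g\psi$. Hence $q=\psi_\xi/\psi=1-\lambda_*$ solves $q_\xi=g-q^2$ for all $\xi$. Since $g\to0$ and $q$ does not blow up, $q\to0$ and $\ell/\xi\to1$. Next,

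$$\xi\,\partial_\xi(\xi q)=(\beta-\xi q)(\xi q-1+\beta)+o(1),$$

so $\xi q$ tends to $\beta$ or to $1-\beta\le0$. Hypothesis (H2) selects $\beta$. With (2.2) this gives

$$\ell(1-\lambda_*)\to\beta,\qquad \ell^2\lambda_*'\to\beta. \tag{2.3}$$

If $g\ge0$, the front exists [13,16] and $\psi$ is convex and increasing. Then $\liminf\xi q>0$, so (H2) holds.

Let $\phi\lambda^v(\ell)$ be the slope of the uniformly translating solution of velocity $v$ that leaves the saddle $\phi=1$. Define

$$m=-N\lambda_*\,\partial_v\lambda^v\big|_{v=2}.$$

The unstable manifold of the saddle is smooth in $(\phi,v)$, and its slope decreases with $v$. Hence $m/\lambda_*^2$ is smooth and positive at $\ell=0$. Differentiating the traveling wave equation in $v$ gives

$$m'=N\lambda_*-2m\,(1/\lambda_*-1). \tag{2.4}$$

Thus $m>0$ for $\ell>0$. From (2.3) and (2.4), as $\ell\to\infty$,

$$m/\ell\to1,\qquad m'\to1,\qquad \ell m''\to0. \tag{2.5}$$

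### C. The local age

Write $P=\phi\lambda$ with $\lambda^2=\lambda_*^2+2Q$. Using (2.2) to eliminate $g$, we get

$$v[P]=\frac{2\lambda_*+2Q-Q'}{\lambda}. \tag{2.6}$$

Since $(\lambda/\phi)\mathcal R[P]=Q_t+\lambda^3v[P]'$, it follows that

$$\frac\lambda\phi\mathcal R[P]=Q_t-\lambda_*^2Q''-\lambda_*(2-2\lambda_*-\lambda_*')Q'+2\lambda_*'(2-\lambda_*)Q-2QQ''+2QQ'+Q'^2. \tag{2.7}$$

The linear part annihilates $m$. We therefore put $Q=mU$ and

$$\Pi[U]=\phi\sqrt{\lambda_*^2+2mU}.$$

Then

$$\mathcal R[\Pi[U]]=\frac{\phi m}{\lambda}\,\mathcal N[U], \tag{2.8}$$

where

$$\mathcal N[U]=U_t-\mathcal DU+2\sigma U^2+2(m-m')UU'-m(2UU''-U'^2),$$

$$\mathcal D=\lambda_*^2\partial_\ell^2+b\,\partial_\ell,\qquad b=\frac{N\lambda_*^3+\lambda_*^2m'}m-\lambda_*\lambda_*',\qquad \sigma=m'-m''+\frac{m'^2}{2m}.$$

The coefficients $b$ and $\sigma$ are bounded. At infinity, $\ell b\to d-1$ and $\sigma\to1$.

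The local age is defined by $U=1/(2T)$. Substitution gives $\mathcal N[U]=-\mathcal M[T]/(2T^2)$, with

$$\mathcal M[T]=T_t-\Big(\lambda_*^2+\frac mT\Big)T''-\Big(b+\frac{m'-m}T\Big)T'+\Big(2\lambda_*^2+\frac{3m}{2T}\Big)\frac{T'^2}T-\sigma. \tag{2.9}$$

For $U$ independent of $\ell$, (2.4) and (2.6) give, on compact subsets of $0<\phi<1$,

$$v[\Pi[U]]=2-NU+O(U^2). \tag{2.10}$$

We fix a smooth function $\rho(\ell)\ge1$ that equals $m$ for large $\ell$. Trial functions will be written in a time $s$ that differs from $t$ by a constant.

## III. ROUGH CONVERGENCE FROM STEEP INITIAL CONDITIONS

### A. Upper bounds on the front

**Lemma 1.** *(a) For $1<\lambda<\lambda_0$ and $\delta>0$, we have $\phi\le Ce^{-\lambda x+(1+\lambda^2+\delta)t}$.*

*(b) There is a function $X(\ell)$ on $[0,\infty)$ with $0<X'<1/\lambda_*$ such that*

$$\sup_x\,[x-2t-X(\ell(x,t))]\to-\infty\qquad(t\to\infty).$$

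*Proof.* Choose $L$ such that $1/2\le\lambda_*\le1-3/(4\ell)$ for $\ell\ge L$. For $q>0$ and $j\in\{0,1\}$ put

$$Q=qe^{2(\ell-L)}\ \ (\ell\le L),\qquad Q=q(L/\ell)^j\ \ (\ell\ge L),$$

$$\bar\lambda=(\lambda_*^2+2Q)^{1/2},\qquad X(\ell)=\int_0^\ell d\ell'/\bar\lambda .$$

Define a profile $W$ by $W(X(\ell))=e^{-\ell}$, and $W=1$ on the negative axis. If $v[\phi\bar\lambda]\le c$, then $W(x-ct-x_0)$ is a supersolution of (1.1). If $\bar\lambda(\infty)<\lambda_0$, it lies above the initial condition for large $x_0$.

By (2.6), $v=2\lambda_*/\bar\lambda<2$ for $\ell<L$. Now let $\ell>L$.

For $j=0$, the expression (2.6) increases with $\lambda_*\le1$. So $v\le\lambda_1+1/\lambda_1$ with $\lambda_1=\sqrt{1+2q}$. Taking $\lambda_1$ slightly above $\lambda$ proves (a).

For $j=1$ and $qL\le1/8$ we have $\bar\lambda\le\lambda_*+1/(4\ell)$, and therefore

$$\bar\lambda(v-2)=Q\Big(2+\frac1\ell-\frac4{\bar\lambda+\lambda_*}\Big)\le0 .$$

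Let $X_1$ and $X_2$ correspond to $qL=1/8$ and $qL=1/16$. Then $X_2-X_1\to\infty$, and both functions $a_i(t)=\sup_x[x-2t-X_i(\ell)]$ are finite and nonincreasing.

Suppose that $a_2$ has a finite limit $a$. At points that nearly attain the supremum, $X_2-X_1$ is bounded, so $\ell$ is bounded. A limit of time translates of $\phi$ in the frame $\xi=x-2t$ is then an entire solution that touches $W_2(\xi-a)$ from below at some $\xi\ge a$. By the strong maximum principle it equals 1 at $\xi=a$, and hence everywhere. This is impossible, so (b) holds with $X=X_2$. ∎

### B. The solution far behind and far ahead

Fix $v_0\in(2,2\lambda_0)$. All slope comparisons will be made in the region

$$\Omega:\quad 0\le x\le v_0t .$$

By [16], $\phi\to1$ uniformly on $|x|\le t$. Since $f'(1)<0$, we can compare $1-\phi$ there with a multiple of $e^{-ct}\cosh cx$, for small $c>0$. With interior estimates this gives

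$$1-\phi(0,t)+|\phi_x(0,t)|\lesssim e^{-ct}. \tag{3.1}$$

**Lemma 2.** *Put $\lambda=v_0/2$. On the line $x=v_0t$, as $t\to\infty$,*

$$\ell/t\to\lambda^2-1,\qquad -\phi_x/\phi\to\lambda,\qquad \phi_t/\phi\to1+\lambda^2 .$$

*In particular $-\phi_x=\Pi[1/(2T)]$ there, with $T=t(1+o(1))$.*

*Proof.* Let $y=x-v_0t$ and $\psi=e^{\lambda x-(1+\lambda^2)t}\phi$, so that $\psi_t=\psi_{yy}-g\psi$. For small $\delta$, Lemma 1(a) with exponents $\lambda\pm\delta$ gives

$$\psi\le Ce^{-\delta|y|+2\delta^2t}.$$

In the cone $|y|\le4\delta t$ we therefore have $\ell\gtrsim t$ and $g=O(t^{-2})$. Cosine subsolutions on long intervals give a lower bound. Together, $\psi=e^{o(t)}$ locally uniformly in $y$.

Fix a large time $t_1$. Let $\tilde\psi$ solve the heat equation from time $t_1/2$, starting from the restriction of $\psi$ to the cone. Both $\psi$ and $\tilde\psi$ are $O(e^{-2\delta^2t})$ on the sides of the cone. Comparison gives

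$$\psi=e^{O(1/t_1)}\tilde\psi+O(e^{-\delta^2t_1})\qquad(t_1/2\le t\le t_1).$$

For bounded $y$ and $t_1-t$, the Gaussian kernel gives $|\tilde\psi_y/\tilde\psi|\le2\delta+o(1)$ and $|\tilde\psi_t/\tilde\psi|\le4\delta^2+o(1)$. As $\delta$ is arbitrary, $\psi(y,t)/\psi(0,t_1)\to1$ locally uniformly. Since $f$ is Lipschitz, parabolic estimates for $\phi/\phi(v_0t_1,t_1)$ show that the first derivatives converge too. ∎

### C. An upper bound on the slope

**Lemma 3.** *(a) $\limsup_{t\to\infty}\sup_x\,[\,|\phi_x|-P_*(\phi)]\le0$. This part needs only the existence of a decreasing front of velocity 2.*

*(b) For each $\delta>0$ and all large $t$, $\;-\phi_x\le\Pi[\delta]+\delta\,\mathbf 1_{\phi\ge1-\delta}$ in $\Omega$.*

*Proof.* (a) For $\gamma>0$, let $\bar P_\gamma$ solve $v[P]=2-\gamma$ with $P(1)=\gamma$. Integrating from $\phi=1$ gives $P_*<\bar P_\gamma\le P_*+2\gamma$ on $(0,1]$. Also $\bar P_\gamma(0)>0$, because no trajectory of velocity below 2 enters the origin monotonically. The family is continuous in $\gamma$, and $\bar P_\gamma\ge\gamma$ for $\gamma\ge2$.

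If (a) fails, there is a $\gamma>0$ with $\limsup_t\sup_x[\,|\phi_x|-\bar P_\gamma(\phi)]=0$. Pass to a limit of translates, and reflect if necessary. We obtain an entire solution for which $\zeta=-\phi_x-\bar P_\gamma(\phi)$ is nonpositive and vanishes at some point. By (2.1) and the strong maximum principle, $\zeta=0$ at all earlier times. Then $-\phi_x\ge\min\bar P_\gamma>0$ on the whole axis, contradicting $0\le\phi\le1$.

(b) By (2.3) and (2.7), a constant $Q>0$ gives $\mathcal R\ge0$ for $\ell\ge L$, if $L$ is large. Take $Q$ so large that this trial function exceeds $-\phi_x$ at an initial time, at $\ell=L$, and on $x=v_0t$. It follows that $-\phi_x/\phi$ is bounded above in $\Omega$ for large times. This proves (b) for large $\ell$, and (a) proves it for bounded $\ell$. ∎

### D. Correcting trial functions in the interior

The next lemma lets us verify differential inequalities in the leading edge only.

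**Lemma 4.** *Given $L$ and $C_0$, there is $z\in C^2[0,1]$, vanishing near $\phi=0$, with $z(1)\ge C_0$ and the following property. Let $U(\ell,s)$ and $a(s)>0$ satisfy $a\to0$, $a_s/a\to0$ and $U\to0$ in $C^2_{\rm loc}[0,\infty)$ as $s\to\infty$, with $\Pi[U]>0$ for $\ell>0$. For one choice of sign, suppose that for large $s$*

$$|\mathcal N[U]|\le C_0a\quad(\ell\le L),\qquad \pm\mathcal N[U]\ge0\quad(\ell\ge L).$$

*Suppose also that on each bounded part of $\ell\ge L$ we eventually have $\pm\mathcal N[U]\ge2a\ell^{-3}$. Then*

$$\pm\mathcal R\big[\Pi[U]\pm az\big]\ge0\quad\text{for large }s.$$

*The threshold in $s$ is uniform over families that satisfy the hypotheses uniformly.*

*Proof.* The linearization of $\mathcal R$ at $P_*$, on time-independent functions, is

$$\mathcal Kz=-P_*^2z_{\phi\phi}+fz_\phi-(f'+2P_*P_{*\phi\phi})z .$$

With $w=\phi m/\lambda_*$, (2.8) gives $\mathcal K(wZ)=-w\mathcal DZ$.

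Since $f'(1)<0$, we have $\mathcal K1>0$ near $\phi=1$. Thus $Z=1/w$ has $\mathcal DZ<0$ for small $\ell$. Continue $Z$ by prescribing a continuous $\mathcal DZ\le0$ that is negative on $(0,L]$ and zero beyond $2L$. For large $\ell$ we then have $Z''=-(d-1+o(1))Z'/\ell$.

Subtract the limit $Z(\infty)$. This changes neither $\mathcal DZ$ nor the value of $wZ$ at $\phi=1$, and it gives $|Z|+\ell|Z'|\lesssim\ell^{-5/2}$ at infinity. Multiply $Z$ by a large constant, and then cut it off on a much larger scale. The cutoff changes $\mathcal DZ$ by $O(\ell^{-9/2})$. So $z=wZ$ has $z(1)\ge C_0$ and

$$\mathcal Kz\ge2C_0w+1\quad(\ell\le L),\qquad \mathcal Kz\ge-w\ell^{-3}\quad(\ell\ge L).$$

On the support of $z$,

$$\mathcal R[\Pi[U]\pm az]=(1+o(1))\,w\,\mathcal N[U]\pm a\,\mathcal Kz+o(a),$$

which has the stated sign. Elsewhere (2.8) applies directly. ∎

### E. Lower bounds on the slope

**Lemma 5.** *For each small $\delta>0$ and all large $t$, in $\Omega$,*

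$$-\phi_x\ge P_*-\delta,\qquad\text{and}\qquad -\phi_x\ge\phi\,(\lambda_*^2-\delta\ell^{-3/2})^{1/2}\ \text{ if }\ \ell\ge1 .$$

*Proof.* Let $\Phi_\kappa$ be the uniformly translating solution of velocity 2 that has the maximum $1-\kappa$ at $\xi=0$. On the left it reaches zero at a finite point. On the right it decreases to zero, with slope $P_\kappa=\phi\lambda_\kappa<P_*$.

Consider $\phi-\Phi_\kappa(x-2t-x_0)$ on the part of $\Omega$ where $t\ge t_0$ and $\Phi_\kappa\ge0$. Take $t_0$ large, and then $x_0$ below a sufficiently negative constant. The difference is positive at $t=t_0$. By (3.1) it is also positive on the left boundary. On the right boundary, Lemma 2 and $\lambda_\kappa<1$ give

$$\frac d{dt}\ln\frac\phi{\Phi_\kappa}\le-\Big(\frac{v_0}2-1\Big)^2+o(1)<0 .$$

So the difference changes sign at most once along the parabolic boundary. By Sturm's principle that sign changes cannot be created in the interior [17], it changes sign at most once at each time, from $+$ to $-$. Its $x$-derivative is therefore nonpositive at every zero.

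Given a point of $\Omega$ with $\phi<1-\kappa$, choose $x_0$ so that the decreasing branch of $\Phi_\kappa$ passes through it. Since $X'<1/\lambda_\kappa$, Lemma 1(b) shows that $x_0\to-\infty$ uniformly as $t\to\infty$. Hence $-\phi_x\ge P_\kappa(\phi)$ at all such points, for large $t$.

The function $P_*^2-P_\kappa^2$ has $\phi$-derivative $4(P_*-P_\kappa)>0$. It is thus at most $P_*(1-\kappa)^2=O(\kappa^2)$. By (2.6), $Q_\kappa=(\lambda_\kappa^2-\lambda_*^2)/2$ satisfies, for large $\ell$,

$$(\ln|Q_\kappa|)'=2-\frac4{\lambda_\kappa+\lambda_*}\le-\frac3{2\ell}.$$

So $|Q_\kappa|\lesssim\kappa^2\ell^{-3/2}$ for $\ell\ge1$. For $\phi\ge1-\kappa$ use Lemma 3(a). Taking $\kappa$ small completes the proof. ∎

**Lemma 6.** *There are $c_1\in(0,1)$ and $C_1$ such that, in $\Omega$ for large $t$,*

$$-\phi_x\ge\Pi[c_1/t]-C_1t^{-2}\,\mathbf 1_{\phi\ge1/2}.$$

*Proof.* For $T_0\ge0$ take

$$U=U_1-Z,\qquad U_1=\frac{c_0}{s+T_0},\qquad Z=R^{-9/8},\qquad R=s+\rho^2 .$$

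Let $\Delta_d=\partial_\rho^2+(d-1)\rho^{-1}\partial_\rho$. Since $d\ge5$, direct differentiation gives $Z_s-\Delta_dZ\ge\frac9{16}R^{-17/8}$. By (2.5), $\mathcal DZ=\Delta_dZ+o(R^{-17/8})$ as $\ell\to\infty$. The quadratic terms of $\mathcal N[U]$ are $O(U_1^2+R^{-9/4})$, and $\partial_sU_1=-U_1^2/c_0$.

For small $c_0<1/2$ and large $L$ and $s$, it follows that

$$\mathcal N[U]\le-U_1^2-\tfrac14R^{-17/8}\qquad(\ell\ge L).$$

Lemma 4 applies with $a=U_1^2+s^{-17/8}$, uniformly in $T_0$. So $P=\Pi[U]-az$ has $\mathcal R[P]\le0$ for $s\ge s_0$.

Consider $s=s_0$, with $s_0$ large, and $T_0=\infty$. Then $P<P_*$ on every compact subset of $0<\phi\le1$, and $2mU\le-c\ell^{-5/4}$ for large $\ell$. By Lemma 5, $-\phi_x>P$ on $[0,v_0t_0]$ if $t_0\ge s_0$ is large. This strict inequality persists for some finite $T_0\ge t_0$.

Set $s=t-t_0+s_0$. The inequality $-\phi_x\ge P$ holds on $x=0$ by (3.1). It holds on $x=v_0t$ by Lemma 2, since $U\le c_0/t$. Hence it holds in $\Omega$ for $t\ge t_0$.

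For large $t$ we have $U\ge c_0/(2t)$ and $a=O(t^{-2})$. The lemma follows with $c_1=c_0/4$. ∎

By Lemmas 1(a) and 6, for large $t$ each level $h$ is attained exactly once in $x>0$, with $\phi_x<0$. So $v_h$ is well defined.

## IV. FROM AN APPROXIMATE AGE TO THE VELOCITY

### A. The age equation in the leading edge

Put

$$\eta=\frac\rho{\sqrt s},\qquad r=\min(\rho,\sqrt s),\qquad \mathcal L=\partial_s-\Delta_d+\frac\rho s\,\partial_\rho .$$

For $T=s+\tau(\rho,s)$ and large $\ell$, Eq. (2.9) becomes

$$\mathcal M[s+\tau]=\mathcal L\tau-(\sigma-1)+\mathcal E[\tau], \tag{4.1}$$

where

$$\begin{aligned}\mathcal E[\tau]={}&(1-\lambda_*^2m'^2)\,\tau_{\rho\rho}+\Big(\frac{d-1}\rho-bm'-\lambda_*^2m''\Big)\tau_\rho-\frac\rho T\big(m'^2\tau_{\rho\rho}+m''\tau_\rho\big)\\&-\frac{m'^2}T\tau_\rho+\Big(\frac{m'}T-\frac1s\Big)\rho\,\tau_\rho+\Big(2\lambda_*^2+\frac{3\rho}{2T}\Big)\frac{m'^2\tau_\rho^2}T .\end{aligned} \tag{4.2}$$

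We measure $\tau$ by the pointwise quantities

$$\langle\tau\rangle=(1+\eta)|\tau_{\rho\rho}|+(1+\eta^2)\frac{|\tau_\rho|}\rho,\qquad \|\tau\|=\frac{|\tau|}s+\langle\tau\rangle .$$

The coefficients are controlled by

$$\omega=|\lambda_*^2m'^2-1|+|m'-1|+\rho|m''|+\big|\rho(bm'+\lambda_*^2m'')-(d-1)\big|,$$

which tends to zero by (2.5).

Both $|\tau_\rho|/\rho$ and $\rho|\tau_\rho|/s$ are at most $\langle\tau\rangle$. Both $\rho|\tau_{\rho\rho}|/s$ and $|\tau_\rho|/s$ are at most $\langle\tau\rangle/r$. Applying these bounds to each term of (4.2), we find for $\|\tau\|,\|\Theta\|\le1/4$

$$|\mathcal E[\tau+\Theta]-\mathcal E[\tau]|\lesssim\big(\omega+r^{-1}+\|\tau\|+\|\Theta\|\big)\langle\Theta\rangle+\langle\tau\rangle\frac{|\Theta|}s. \tag{4.3}$$

### B. The relaxation estimate

**Proposition 7.** *Let $F$ be an envelope of order $5/2$, and let $\Lambda(s)=1+\int_1^sF(\sqrt{s'})\,ds'$. Let $\tau$ be $C^{2,1}$ on $\rho\ge1$, $s\ge2$, with $\tau_s$ and $\|\tau\|$ bounded, and with $\tau/s\to0$ uniformly as $s\to\infty$. Suppose that, as $r\to\infty$,*

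$$\langle\tau\rangle\to0,\qquad \langle\tau\rangle\,\Lambda(s)/s=o(F(r)),\qquad \mathcal M[s+\tau]=O(F(r)).$$

*Then*

$$v_h(t)=2-\frac N{2\,[t+\tau(1,t)]}+O\!\left(\frac{\Lambda(t)}{t^2}\right). \tag{4.4}$$

*Proof. Step 1: two auxiliary functions.* Extend $F$ as a constant to $[0,1]$, and let

$$\tilde F(\rho)=\rho^{-d}\int_0^\rho y^{d-1}F(y)\,dy\le\tfrac25F(\rho).$$

Let $\chi_0$ be smooth and nonincreasing, equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. Put

$$\theta_1=K_0\Lambda(s)+2\int_\rho^\infty y\,\tilde F(y)\,\chi_0(y/\sqrt s)\,dy .$$

Differentiation gives

$$\mathcal L\theta_1\ge K_0F(\sqrt s)+2\,[F(\rho)-\eta^2\tilde F(\rho)]\,\chi_0(\eta)-CF(\sqrt s).$$

For large $K_0$ we obtain

$$\mathcal L\theta_1\ge F(r),\qquad \langle\theta_1\rangle+|\partial_s\theta_1|\lesssim F(r),\qquad 0\le\theta_1\lesssim\Lambda(s).$$

Next let $\theta_2=s\chi$, where $\chi=y^4/(1+y^4)$ and $y=\rho/s$. Then $\mathcal L\theta_2=\chi+O(\chi\eta^{-2})$ and $\langle\theta_2\rangle\lesssim\chi(1+\eta^{-2})$. Since $\chi\le\eta^4s^{-2}$ and $s^{-2}\lesssim F(r)$,

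$$\mathcal L\theta_2\ge\tfrac12\chi-CF(r),\qquad \langle\theta_2\rangle\lesssim\chi+F(r).$$

*Step 2: the trial functions.* Set $T_\pm=s+\tau\pm(K\theta_1+\delta\theta_2)$. By (4.1), (4.3) and the hypotheses, as $r\to\infty$,

$$\pm\mathcal M[T_\pm]\ge(K-C)F+\tfrac12\delta\chi-C(\delta+o(1))(KF+\delta\chi).$$

Here $C$ does not depend on $K\ge1$ or $\delta\le1$. Choose $\delta$ small and $K$ large. Then $\pm\mathcal M[T_\pm]\ge F(r)$ for $\ell\ge L$, with $L$ and $s$ large.

For large $s$ we also have $s/2\le T_\pm\le2s$, and $\mathcal M[T_\pm]$ is bounded on $\ell\le L$. Since $F(r)\gtrsim r^{-5/2}$, Lemma 4 applies with $a=s^{-2}$. We take $C_0\ge8C_1/c_1^2$. The functions

$$\underline P=\Pi[1/(2T_+)]-s^{-2}z,\qquad \overline P=\Pi[1/(2T_-)]+s^{-2}z$$

then satisfy $\mathcal R[\underline P]\le0\le\mathcal R[\overline P]$ for $s\ge s_0$.

*Step 3: ordering.* We start $\overline P$ at a large time $t_1$ with $s=s_0$. For large $s_0$, it exceeds the bound of Lemma 3(b) if the constant in that lemma is small enough. So the initial ordering holds for large $t_1$.

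We start $\underline P$ at time $t_1$ with $s=2t_1/c_1$. Then $1/(2T_+)\le c_1/(2t_1)$, and Lemma 6 gives the initial ordering. Near $\phi=1$ this uses the choice of $C_0$. On compact subsets of $0<\phi<1$, a gap of order $1/t_1$ absorbs the terms of order $t_1^{-2}$.

In both cases $s\le2t/c_1$ afterwards, so (3.1) gives the ordering on $x=0$. On $x=v_0t$ the ratio $\rho/s$ is bounded below, so $\chi\ge c>0$, independently of $s_0$ and $t_1$. We have $s\ge t$ for $\underline P$ and $s\le t$ for $\overline P$. Hence, for large $s_0$ and $t_1$,

$$T_+\ge(1+c\delta/2)\,t,\qquad T_-\le(1-c\delta/2)\,t$$

on this line, and Lemma 2 gives the ordering there. Thus

$$\underline P\le-\phi_x\le\overline P\qquad\text{in }\Omega,\ t\ge t_1 .$$

*Step 4: the velocity.* Let $P_0=\Pi\big[1/(2t+2\tau(1,t))\big]$. A fixed time shift or a bounded change of $\rho$ changes $s+\tau$ by $O(1)$. On compact subsets of $0<\phi<1$, both trial functions therefore equal $P_0+O(\Lambda/t^2)$, and $\mathcal R[P_0]=O(t^{-2})$.

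So $\zeta=-\phi_x-P_0$ is $O(\Lambda/t^2)$ on a small parabolic cylinder of fixed size around $(x_h(t),t)$. The interior gradient estimate for (2.1) gives the same bound for $\zeta_x$. Consequently

$$v_h=\frac{\phi_{xx}+f}{-\phi_x}=v[P_0]+O(\Lambda/t^2),$$

and (2.10) gives (4.4). ∎

## V. ANALYSIS OF THE LEADING EDGE

### A. The response to a source $1/\rho$

Appendix A constructs a bounded function $H$ such that

$$\mathcal L\big(\sqrt s\,H(\eta)\big)=\frac1\rho,\qquad H(0)=\frac\pi2\,\frac{\Gamma((d-1)/2)}{\Gamma(d/2)}. \tag{5.1}$$

As $\eta\to0$, it satisfies $H'=-1/(d-1)+O(\eta)$ and $H''=O(1)$. As $\eta\to\infty$, it satisfies $H^{(n)}=O(\eta^{-n-1/2})$ for $n\le2$. In particular $\|\sqrt sH\|\lesssim1/r$.

### B. The borderline case: proof of Theorem 3

Write $\lambda_*=1-\beta/\ell+j/\ell^2$, where $j=o(\ell)$. Equation (2.2) becomes

$$\ell j'=-(2\beta-2+o(1))\,j+\mathrm{const}+o(1).$$

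Since $\beta>1$, $j$ converges. Equation (2.4) now gives, for $n=m-\ell$,

$$\ell n'=-(2\beta+o(1))\,n+\mathrm{const}+o(1).$$

So $n$ converges and $m'=1+o(1/\ell)$. Differentiating (2.4), and using $\lambda_*'=\beta\ell^{-2}+O(\ell^{-3})$, gives $m''=O(\ell^{-2})$. Therefore

$$\sigma=1+\frac1{2\rho}+o(1/\rho).$$

Take $\tau=\frac12\sqrt s\,H(\eta)$. By (4.1) and (4.3), $\mathcal M[s+\tau]=o(1/r)$. We bound this by $F=\gamma(r)/r$, with $\gamma$ an envelope of order $1/4$. Then $\Lambda(s)\lesssim sF(\sqrt s)=o(\sqrt s)$, and Proposition 7 applies:

$$v_h=2-\frac N{2t}+\frac{NH(0)}{4t^{3/2}}+o(t^{-3/2}).$$

With $N=2\nu+2$ and $d=2\nu+4$, this is (1.6). ∎

### C. The case $A=0$: proof of Theorem 1

Now $N=3$ and $d=5$. We take

$$F(r)=\varepsilon(r)\,[\varepsilon(r)+1/r],$$

which is an envelope of order $5/2$. Note that $\varepsilon\gtrsim r^{-5/4}$, so $r^{-3}\lesssim F$.

Fix a large $\rho_0$. Let $S(\rho)=0$ for $\rho\le\rho_0$, and

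$$S(\rho)=-\frac2{\rho^3}\int_{\rho_0}^\rho y^4\,g(\ell(y))\,dy\qquad(\rho\ge\rho_0),$$

where $\ell(\cdot)$ is the inverse of $m$. Appendix B shows that

$$\begin{gathered}m'=1+\rho^{-1}+O(\varepsilon),\qquad \lambda_*m'=1+O(\varepsilon),\qquad m''=-\rho^{-2}+O(\varepsilon/\rho),\\ bm'+\lambda_*^2m''=\frac4\rho-\frac8{\rho^2}+O(\varepsilon/\rho),\qquad \sigma=1+\frac3{2\rho}-\frac3{\rho^2}+S+O(F).\end{gathered} \tag{5.2}$$

Here $\varepsilon$ and $F$ are evaluated at $\rho$. In particular $\omega\lesssim\varepsilon+1/\rho$. We construct $\tau=\tau_0+\tau_1+\tau_2$.

*1. The term of order $\sqrt s$.* Let $H_0=\frac32H$ and $\tau_0=\sqrt s\,H_0(\eta)$. Then $\mathcal L\tau_0=3/(2\rho)$, $H_0(0)=\sqrt\pi$ and $H_0'(0)=-3/8$. Inserting (5.2) into (4.2) gives

$$\mathcal E[\tau_0]=\frac{8\tau_{0\rho}}{\rho^2}-\frac{\rho\,\tau_{0\rho\rho}}s-\frac{\rho\,\tau_0\tau_{0\rho}}{s^2}+\frac{2\tau_{0\rho}^2}s+O(F(r)).$$

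Hence

$$\frac3{\rho^2}+\mathcal E[\tau_0]=-\frac{\Sigma(\eta)}s+O(F(r)), \tag{5.3}$$

where

$$\Sigma=-\frac{3+8H_0'}{\eta^2}+\eta H_0''+\eta H_0H_0'-2H_0'^2 .$$

The function $\Sigma$ does not depend on $f$. The bounds on $H$ give $|\Sigma|\lesssim1/\eta$ on $(0,\infty)$.

*2. The contribution of the nonlinearity.* Appendix C constructs $\tau_1$ with

$$\mathcal L\tau_1=S,\qquad \|\tau_1\|+|\partial_s\tau_1|\lesssim\varepsilon(r), \tag{5.4}$$

$$\tau_1(1,t)=-\frac43\int_0^\infty\ell^3e^{-\ell^2/t}g(\ell)\,d\ell+O(E(t)). \tag{5.5}$$

*3. The logarithmic term.* Let $M$ be the mean of $\Sigma$ with respect to the weight $\eta^4e^{-\eta^2/4}$. Define $Y$ by $Y(0)=0$ and

$$Y'(\eta)=\eta^{-4}e^{\eta^2/4}\int_0^\eta(M-\Sigma)\,y^4e^{-y^2/4}\,dy .$$

Then $\mathcal L(M\ln s+Y)=\Sigma/s$. Near zero, $Y'$ is bounded. At infinity, the choice of $M$ gives $Y'=-2M/\eta+O(\eta^{-2})$. The differential equation for $Y$ then gives $|Y''|\lesssim1/\eta$ everywhere. Put

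$$\tau_2=M\ln s+Y(\eta)+2M\ln(1+\rho/s).$$

The last term cancels the growth of $Y$ for $\rho\gg s$. It contributes $O(1/(\rho s))$ to $\mathcal L\tau_2$. Thus $\partial_s\tau_2$ is bounded, and

$$\mathcal L\tau_2=\Sigma/s+O(r^{-3}),\qquad |\tau_2|\lesssim\ln s,\qquad \langle\tau_2\rangle\lesssim r^{-2}. \tag{5.6}$$

In particular $\|\tau_2\|\lesssim\varepsilon(r)$.

*4. Conclusion.* By (4.3), $\mathcal E[\tau]=\mathcal E[\tau_0]+O(F(r))$. Equations (4.1), (5.2)–(5.4) and (5.6) now give $\mathcal M[s+\tau]=O(F(r))$.

We have $\langle\tau\rangle\lesssim\varepsilon(r)+1/r$. Moreover $\Lambda(s)=o(s\,\varepsilon(\sqrt s))$, because $F=o(\varepsilon)$ and $\varepsilon$ has order $5/4<2$. So Proposition 7 applies.

Since $r\varepsilon(r)\lesssim J(r)$, both $\Lambda(t)$ and $\tau(1,t)^2/t$ are $O(E(t))$. Expanding (4.4) gives

$$v_h=2-\frac3{2t}+\frac3{2t^2}\Big[\sqrt{\pi t}+M\ln t-\frac43\int_0^\infty\ell^3e^{-\ell^2/t}g\,d\ell\Big]+O\!\left(\frac{E(t)}{t^2}\right).$$

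The number $M$ is an absolute constant, so one example determines it. For $f=\phi-\phi^2$ and step data, the integral and $E$ are bounded. Integration in time gives the coefficient $-3M/2$ for $t^{-1}\ln t$ in $x_h$. Graham's result (1.3) then gives $3M/2=-\mu$. This proves (1.5). ∎

## VI. THE LIMITS OF UNIVERSALITY

We now prove Theorem 2. In this section $g$ is nonincreasing, so $0\le g\le1$, and a decreasing front $\Phi^*$ of velocity 2 exists.

### A. Reduction to $A=0$

Since $\ell^4g(\ell)\le4\int_0^\ell y^3g\,dy$, each condition in the first column of Table I implies $\ell^2g\to0$. Each of the other entries implies

$$x_h=2t-\tfrac32\ln t+O(1). \tag{6.1}$$

We show that (6.1) also forces $\ell^2g\to0$. We use the balance law that underlies [5]:

$$\Psi(t)=\int e^{x-2t}\phi\,dx,\qquad -\dot\Psi=\int e^{x-2t}\phi\,g(\ell)\,dx .$$

Let $g_0\le g$ be a compactly supported cutoff of $g$ that equals $g$ near $\ell=0$. The corresponding solution with the same initial condition lies above $\phi$, so $\Psi\le\Psi_0$.

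By Theorem 1, the sink of that solution is confined to $x\le2t-\frac32\ln t+C$. Hence $-\dot\Psi_0\lesssim t^{-3/2}$. Also $\Psi_0(\infty)=0$ by the Feynman–Kac formula. Indeed, for large $t$ the absorption rate $g_0$ is bounded below on $-2t\le x-2t\le-\sqrt t$, and a Brownian path almost surely spends infinite time in that region. Thus $\Psi\lesssim t^{-1/2}$.

For a lower bound, normalize $\Phi^*(0)=h$. Lemma 3(a) gives $\phi(x_h+\xi,t)\ge\Phi^*(\xi)-o(1)$ on each interval $0\le\xi\le R$. The product $\phi\,g$ increases with $\phi$. So (6.1) gives

$$-\dot\Psi\ge c\,t^{-3/2}\Big[\int_0^Re^\xi\,\Phi^*\,g(\ln1/\Phi^*)\,d\xi-o(1)\Big],$$

with $c>0$ independent of $R$. Integrating from $t$ to $\infty$, and using $\Psi\lesssim t^{-1/2}$, shows that the integral in brackets is bounded in $R$.

The function $e^\xi\Phi^*$ is convex and increasing. Hence $e^\xi\Phi^*\gtrsim\xi$ and $d\ell/d\xi\le1$. It follows that $\int^\infty\ell g\,d\ell<\infty$, and monotonicity gives $\ell^2g\to0$. This integral condition is the counterpart of the known $n\ln^2n$ condition for branching Brownian motion [18].

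In all cases, then, Theorem 1 applies.

### B. The error is smaller than the new term

Define

$$D(t)=\frac1t\int_0^\infty\ell^3e^{-\ell^2/t}g\,d\ell,\qquad \bar D(t)=\sup_{s\ge t}D(s).$$

Then $\bar D\to0$, $tD(t)$ is nondecreasing, and $\ell^2g(\ell)\lesssim D(\ell^2)$.

Take for $\varepsilon$ the envelope (1.4) of $\ell^2g$, with $p=5/4$. Put $R=\sqrt t$ and $e_j=4^jg(2^j)$. Sums below run over $1\le2^j\le R$. For $r\le R$,

$$\varepsilon(r)\lesssim r^{-5/4}+\bar D(t)+\sum_je_j\min\{1,(2^j/r)^{5/4}\}.$$

Integration gives

$$E(t)\lesssim1+t\bar D\Big(\bar D+\frac{\ln R}R\Big)+\sum_j4^je_j\,\delta_j,\qquad \delta_j=2^{-j}\Big(j+1+\sum_{i\le j}2^ie_i\Big).$$

Here $\delta_j\to0$, and $\sum_j4^je_j\lesssim\int_0^R\ell^3g\,d\ell\lesssim tD(t)$. So $E=O(1)+o(t\bar D)$, and (1.5) becomes

$$v_h-v_u=-\frac{2D(t)}t+o\Big(\frac{\bar D(t)}t\Big)+O(t^{-2}). \tag{6.2}$$

### C. Proof of the equivalences

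Let $\gamma(t)$ stand for one of the orders $o(t^{-1/2})$, $o(t^{-1}\ln t)$ or $O(t^{-1})$. The condition on $g$ in the corresponding row is equivalent to $D=\gamma$. One direction follows by integration against the Gaussian. The other follows from $\ell^4g(\ell)\lesssim\int_0^\ell y^3g\,dy\lesssim\ell^2D(\ell^2)$.

If $D=\gamma$, then (6.2) gives the statement on the velocity. That statement gives the one on the position by integration.

Conversely, assume the statement on the position, and integrate (6.2) over $[t,2t]$. Since $sD(s)$ is nondecreasing,

$$D(t)\le\int_t^{2t}\frac{2D(s)}s\,ds\le\gamma(t)+o(\bar D(t)).$$

Taking the supremum over later times and absorbing the last term gives $\bar D=\gamma$. ∎

### D. Application to branching Brownian motion

Let particles diffuse with generator $\partial_x^2$ and branch at unit rate into $n\ge1$ particles, with $\mathbb En=2$. The probability that the rightmost particle lies beyond $x$ solves (1.1) with step data and $f=1-\phi-\mathbb E(1-\phi)^n$ [19]. Here

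$$g=\mathbb E\sum_{j<n}\big[1-(1-\phi)^j\big]\asymp\mathbb E\big[n\min(1,ne^{-\ell});\,n\ge2\big].$$

By Theorem 2, the median of the rightmost position has the correction $-3\sqrt{\pi/t}$ if and only if $\mathbb E[n;\,n>k]=o(\ln^{-3}k)$. It equals $x_u+\mathrm{const}+O(1/t)$ if and only if $\mathbb E[n\ln^4n]<\infty$.

## VII. SUMMARY AND OUTLOOK

### A. Summary of the main results

The nonlinearity enters the relaxation of a pulled front through one quantity: the third moment of $g$, cut off at the diffusive scale $\ell\sim\sqrt t$. The $t^{-3/2}$ term is universal when this moment grows more slowly than $\sqrt t$. The $t^{-2}\ln t$ term is universal when it grows more slowly than $\ln t$. For nonincreasing $f(\phi)/\phi$ these conditions are also necessary. On the borderline $g\approx A/\ell^2$ a different universal law, Eq. (1.6), takes over.

### B. Open problems

Our proofs use the maximum principle. They do not cover the higher order equations and systems considered in [1], for which we conjecture an analogue of (1.5). We have not treated the transition between pulling and pushing, or negative $A$. The necessity statements use the monotonicity of $g$; for oscillating $g$, cancellations in (1.5) can occur.

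## APPENDIX A: THE SIMILARITY FUNCTION $H$

The first equation of (5.1) is equivalent to

$$H''+\Big(\frac{d-1}\eta-\frac\eta2\Big)H'-\frac12H=-\frac1\eta. \tag{A1}$$

Set

$$H(\eta)=\int_0^\infty w(a)\,e^{-a\eta^2}da,\qquad w=\frac{j(a)}{\sqrt{\pi a}},\qquad j(a)=\int_0^1\frac{(1-y)^{(d-3)/2}}{4a+y}\,dy .$$

Integration by parts in $y$ gives $(1+4a)j_a=(2d-6)j-1/a$. This is equivalent to

$$\partial_a[(4a^2+a)w]-(2ad+\tfrac12)w=-(\pi a)^{-1/2}.$$

Multiplying by $e^{-a\eta^2}$ and integrating gives (A1).

Since $\int_0^\infty a^{-1/2}(4a+y)^{-1}da=\pi/(2\sqrt y)$, the value $H(0)$ is a beta integral and equals the value in (5.1). The bound $w\lesssim a^{-3/4}$ gives $H^{(n)}=O(\eta^{-n-1/2})$. Finally,

$$w=\frac{a^{-3/2}}{2\sqrt\pi\,(d-1)}+w_1,\qquad \int_0^\infty a|w_1|\,da<\infty .$$

Hence

$$H'=-\frac1{d-1}-2\eta\int_0^\infty a\,w_1e^{-a\eta^2}da,$$

which gives the stated behavior at $\eta=0$.

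## APPENDIX B: EXPANSION OF THE COEFFICIENTS FOR $A=0$

Use $\rho=m$ as the independent variable. Let $k=\rho\,(1/\lambda_*-1)$ and $G=\rho^2g$. Then $k\to1$, $G=O(\varepsilon)$, and

$$\lambda_*=(1+k/\rho)^{-1},\qquad m'=3\lambda_*-2k .$$

Equation (2.2) becomes

$$\rho k_\rho=k+\frac{G-k^2\lambda_*^2}{\lambda_*^3\,(3\lambda_*-2k)}. \tag{B1}$$

The right side is a smooth function of $(k,1/\rho,G)$ near $(1,0,0)$. At that point it vanishes, its $k$-derivative is $-3$, and its $G$-derivative is 1.

For $G=0$, substitution shows that $k_0=1-2\rho^{-1}+7\rho^{-2}$ solves (B1) up to $O(\rho^{-3})$. So $\tilde k=k-k_0$ obeys

$$\rho\tilde k_\rho+3\tilde k=G+O\big((|\tilde k|+|G|)(|\tilde k|+|G|+\rho^{-1})+\rho^{-3}\big).$$

Since $\tilde k\to0$ and $\varepsilon$ has order $5/4<3$, a first integration gives $|\tilde k|+\rho|\tilde k_\rho|\lesssim\varepsilon$. The error term is then $O(F)$. Since $F$ has order $5/2<3$, a second integration gives $-2\tilde k=S+O(F)$. Consequently

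$$\lambda_*=1-\rho^{-1}+3\rho^{-2}+O(\varepsilon/\rho),\qquad m'=1+\rho^{-1}-5\rho^{-2}+S+O(F),$$

$$m''=-\rho^{-2}+O(\varepsilon/\rho),\qquad b=4\rho^{-1}-11\rho^{-2}+O(\varepsilon/\rho).$$

These imply (5.2).

## APPENDIX C: THE RESPONSE TO THE NONLINEARITY

### 1. Construction and bounds

Regard $S$ as a radial Lipschitz function on $\mathbb R^5$, and extend $\varepsilon$ as a constant to $(0,1]$. Then $|S|+\rho|\nabla S|\lesssim\varepsilon(\rho)$.

Let $\mathbf n$ be a standard Gaussian vector in $\mathbb R^5$. Duhamel's formula for $\mathcal L$ gives the radial solution of $\mathcal L\tau_1=S$,

$$\tau_1(\mathbf x,s)=s\int_0^1\mathbb E\,S(\theta\mathbf x+\varsigma\mathbf n)\,d\theta,\qquad \varsigma^2=2s\theta(1-\theta),\quad|\mathbf x|=\rho. \tag{C1}$$

Put $R=\theta\rho+\varsigma$. In five dimensions, $\mathbb E|\theta\mathbf x+\varsigma\mathbf n|^{-9/2}\lesssim R^{-9/2}$. The order of $\varepsilon$ and the Cauchy–Schwarz inequality then give

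$$\mathbb E|S|\lesssim\varepsilon(R),\qquad \mathbb E\big[(1+|\mathbf n|)\,|\nabla S|\big]\lesssim\varepsilon(R)/R .$$

Differentiating (C1), we obtain

$$\frac{|\tau_1|}s+|\partial_s\tau_1|+\frac\rho s|\tau_{1\rho}|\lesssim\int_0^1\varepsilon(\varsigma)\,d\theta\lesssim\varepsilon(\sqrt s).$$

The equation now gives $\Delta_5\tau_1=O(\varepsilon(r))$. Radial integration gives $|\tau_{1\rho}|/\rho+|\tau_{1\rho\rho}|\lesssim\varepsilon(r)$.

For $\eta\ge1$ we put one derivative on the Gaussian density, and use $R\ge\theta\rho\ge\theta\sqrt s$:

$$|\tau_{1\rho\rho}|\lesssim s\int_0^1\frac{\theta^2\varepsilon(R)}{R\,\varsigma}\,d\theta\lesssim\frac s\rho\,\varepsilon(\sqrt s)\int_0^1\frac{\theta^{-1/4}}\varsigma\,d\theta\lesssim\frac{\varepsilon(\sqrt s)}\eta .$$

This proves (5.4).

### 2. The value at the origin

At $\mathbf x=0$, Eq. (C1) reads $\tau_1(0,t)=\int_0^\infty K(\rho)S(\rho)\,d\rho$, where

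$$K=\frac{8\pi^2}3\rho^4\,t\int_0^1(2\pi\varsigma^2)^{-5/2}e^{-\rho^2/2\varsigma^2}d\theta .$$

The substitution $4\theta(1-\theta)=1/(1+y^2)$ makes this a Gaussian integral, and

$$K=\frac23\rho\Big(1+\frac{2\rho^2}t\Big)e^{-\rho^2/t}=-\frac23\rho^3\,\partial_\rho\frac{e^{-\rho^2/t}}\rho .$$

Integration by parts gives

$$\tau_1(0,t)=-\frac43\int_{\ell(\rho_0)}^\infty m^3e^{-m^2/t}\,g(\ell)\,m'\,d\ell .$$

By (5.2), $|m-\ell|+\ell|m'-1|\lesssim J(\ell)+\ln\ell$. Replacing $m$ by $\ell$, $m'$ by 1 and the lower limit by 0 therefore costs at most

$$C+C\int_1^\infty\varepsilon(\ell)\,[J(\ell)+\ln\ell]\,e^{-\ell^2/2t}\,d\ell\lesssim E(t).$$

For $\ell>\sqrt t$ we used $\varepsilon(\ell)\le\varepsilon(\sqrt t)$ and $J(\ell)\lesssim J(\sqrt t)\,\ell/\sqrt t$. Since $\tau_1(1,t)-\tau_1(0,t)=O(1)$, this proves (5.5).
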